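# Black holes in massive gravity: instability under coupled scalar and metric perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study scalar perturbations of the black hole $f=1-2M/r-Q/r^\lambda$ of Lorentz-violating massive gravity. Earlier work followed a test field and found only damped modes. Here the scalar fields of the theory itself are perturbed together with the metric, and their eikonal frequencies are obtained in closed form. We prove that every black hole with $Q>0$ is unstable: the linearized field equations have exact solutions that grow at a rate proportional to the multipole number $l$. For $Q\le0$ we prove an energy estimate, uniform for large $l$, that excludes such growth. The black holes that are regular up to the horizon and free of this instability are exactly those with $-12m^2r_h^{\lambda+2}/\lambda(\lambda-1)<Q\le0$, where $m$ is the graviton mass scale. Their eikonal quasi-normal frequencies differ from the Schwarzschild ones by a relative amount $O(m^2r_h^2)$.

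## 1. Introduction

Since the work of Regge and Wheeler [1], linear perturbations have been the basic test of whether a black hole solution can describe a real object. When they decay, their complex frequencies, the quasi-normal modes (QNM), determine the ringdown signal [2]. For a hairy black hole the test has to include the fields that make up the hair.

In Dubovsky's Lorentz-violating massive gravity [3], these are four Goldstone scalars $\phi^0,\phi^i$. In signature $(-+++)$, the model considered here is

$$
S=\frac1{16\pi}\int d^4x\sqrt{-g}\left[R+\frac{12m^2}{\lambda}U\right],\qquad U=\frac1X-(1+\nu)\,\mathrm{tr}B+\nu\det B+2\nu, \tag{1}
$$

where $\nu=\lambda/2$ and

$$
X=-\partial\phi^0\!\cdot\partial\phi^0,\qquad B^{ij}=\partial\phi^i\!\cdot\partial\phi^j+\frac{(\partial\phi^i\!\cdot\partial\phi^0)(\partial\phi^j\!\cdot\partial\phi^0)}{X}.
$$

This is the model of [4,7], with $\Phi^a=\Lambda^2\phi^a$, $m^2=16\pi\Lambda^4$, $W=-B$ and $\mathcal F=12U/\lambda$. Its black holes were found by Bebronne and Tinyakov [4], who left their stability as an open question. Related solutions appear in [5,6].

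Fernando and Clark [7] computed the QNM of a test scalar field for $Q>0$, mainly by the WKB method. All the modes they found were damped, and they concluded that the black hole is stable under scalar perturbations. Test Dirac fields were treated in [8]. Stability has also been discussed through geodesic deviation [9], and through the Komar integral and QNM results [10]. We know of no earlier solution of the stability problem for the coupled metric and Goldstone equations on these backgrounds.

There are reasons to expect the Goldstone fields to matter. In flat space only the tensor modes propagate [3], but the scalar sector changes on cosmological backgrounds [11], and theories of this type generically have a third degree of freedom [12]. The theory also violates the null energy condition [13]. Dubovsky, Grégoire, Nicolis and Rattazzi [14] showed that such a violation implies instability for scalar systems that are isotropic or have no superluminal modes, and gave evidence for the same in degenerate systems. The mechanism found below is theirs. Their theorem does not settle the present case, which is anisotropic and has instantaneous modes.

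We show that the sign of $Q$ decides the question at high multipoles. The family $Q>0$ studied in [7] is unstable for all $M>0$, $\lambda>1$ and $m>0$, with the metric back-reaction included.

Section 2 describes the black holes. Section 3 gives the perturbation equations and their eikonal frequencies. Section 4 proves the instability for $Q>0$, and section 5 proves its absence for $Q\le0$. Section 6 bounds the eikonal QNM of the remaining black holes, and section 7 concludes.

## 2. The black holes and their Goldstone fields

Throughout, $M>0$ and $\lambda>1$. The solution of [4] is

$$
ds^2=-f\,dt^2+\frac{dr^2}f+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad f=1-\frac{2M}r-\frac Q{r^\lambda},
$$

$$
\phi^0=t+h(r),\qquad \phi^i=x^i=rn^i,\qquad h'=\pm\frac1f\sqrt{1-\frac fb}.
$$

Here, and for later use,

$$
b=1+\epsilon,\qquad \epsilon=\frac{\lambda(\lambda-1)Q}{12m^2r^{\lambda+2}},\qquad a=(1+\nu)\epsilon . \tag{2}
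$$

We use $T=t+h(r)$ as the time coordinate. In the coordinates $(T,x^i)$ we have $\sqrt{-g}=1$, and the inverse metric is

$$
g^{-1}=-\frac1b\,D\otimes D+\gamma^{ij}\partial_i\otimes\partial_j,\qquad \gamma^{ij}=\delta^{ij}+\epsilon\,n^in^j,
$$

$$
D=\partial_T+w^i\partial_i,\qquad w^i=-vn^i,\qquad v=\pm\sqrt{b(b-f)} .
$$

Either sign of $v$ is allowed below. On the background, $X=1/b$, $B=\gamma$ and $U=-2$. The scalar

$$
J=\frac{\det(\partial_\mu\phi^a)}{\sqrt{-g}},\qquad J^2=X\det B,
$$

equals 1. Its first-order perturbation $\delta J$ is therefore gauge invariant.

The Einstein equations are $G_{\mu\nu}=(6m^2/\lambda)\,t_{\mu\nu}$, with

$$
t_{\mu\nu}=Ug_{\mu\nu}+2U_X\,\partial_\mu\phi^0\partial_\nu\phi^0-2U_{B^{ij}}P^i_\mu P^j_\nu . \tag{3}
$$

Here $P^i$ is the part of $d\phi^i$ orthogonal to $d\phi^0$. The background density and pressures are $\rho=-2\epsilon$, $p_r=2\epsilon$ and $p_\perp=-2\nu\epsilon$. They agree with $G^t{}_t=G^r{}_r=(\lambda-1)Q/r^{\lambda+2}$ and $G^\theta{}_\theta=-\nu G^t{}_t$. In particular,

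$$
\rho+p_r=0,\qquad \rho+p_\perp=-2a . \tag{4}
$$

### 2.1 $Q>0$

There is one horizon, at $r=r_h$. Since $b>1>f$, the function $v$ is real, analytic and nonzero for all $r>0$.

### 2.2 $Q\le0$

Let $r_h$ be the outer horizon. The scalar $X=1/b$ is finite and positive on $r\ge r_h$ exactly when $b(r_h)>0$, that is, when

$$
Q>-\frac{12m^2r_h^{\lambda+2}}{\lambda(\lambda-1)} . \tag{5}
$$

The function $r(b-f)=2M-|Q|r^{1-\lambda}-r|\epsilon|$ is nondecreasing and equals $r_hb(r_h)$ at the horizon. So (5) also makes $v$ real and nonzero on $r\ge r_h$.

## 3. Basic equations for the coupled perturbations

For either sign of $Q$ one has $f'>0$ outside the horizon. The test-field potential $f[\,l(l+1)/r^2+f'/r\,]$ of [7] is then positive, so a test field has no growing mode. We turn to the fields of the theory, and write

$$
\delta g_{\mu\nu}=H_{\mu\nu},\qquad \delta\phi^0=\tau,\qquad \delta\phi^i=\psi^i+w^i\tau,\qquad u=(H,\tau,\psi).
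$$

A dot denotes $D$, and $\partial_\perp$ is the gradient tangent to the spheres. We also put

$$
\beta^i_0=\dot\psi^i+\tau\dot w^i,\qquad \beta^i_k=\partial_k\psi^i+\tau\,\partial_kw^i .
$$

Then $\delta J=\dot\tau+\beta^i_i-\frac12H^\mu{}_\mu$.

### 3.1 The Goldstone equations

We first expand $U$ at fixed metric. At each point, $X$, $B$ and $J$ are unchanged if $d\phi^i$ is replaced by $d\phi^i-w^id\phi^0$. On the vectors $(D,\partial_k)$, this covector has components $(\beta^i_0,\ \delta^i_k+\beta^i_k)$, while $d\phi^0$ has components $(1+\dot\tau,\ \partial_k\tau)$. Up to cubic terms,

$$
\frac1X=\frac b{(1+\dot\tau)^2}+b^2\gamma^{kl}\partial_k\tau\,\partial_l\tau,
$$

$$
\mathrm{tr}B=\gamma^{kl}(\delta^i_k+\beta^i_k)(\delta^i_l+\beta^i_l)-2\gamma^{ik}\beta^i_0\partial_k\tau+b\gamma^{ik}\gamma^{il}\partial_k\tau\,\partial_l\tau,
$$

$$
J=(1+\dot\tau)\left[\det(\delta^i_k+\beta^i_k)-\beta^i_0\partial_i\tau\right].
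$$

Using $\det B=J^2/X$, the quadratic part of $U$ is

$$
U_2=3b\dot\tau^2+ab|\partial_\perp\tau|^2+2S^{ik}\beta^i_0\partial_k\tau-(1+\nu)\gamma^{kl}\beta^i_k\beta^i_l+\nu b\left[2(\beta^i_i)^2-\beta^i_k\beta^k_i\right]. \tag{6}
$$

The matrix $S=(1+\nu)\gamma-\nu bI$ has radial eigenvalue $b$ and tangential eigenvalue $1-\nu\epsilon$. The radial gradient of $\tau$ has cancelled from the second term of (6).

The linearized Goldstone equations are the Euler–Lagrange equations of (6), with sources linear in $H$ and its first derivatives. The current $\partial(\sqrt{-g}\,U)/\partial(\partial_\mu\phi^i)$ annihilates $d\phi^0=dT$ for every metric, by the invariance just used. Hence the source of the $\psi$ equation is a purely spatial divergence:

$$
F_i=\partial_kG^k_i,\qquad G^k_i\ \text{linear in the undifferentiated }H . \tag{7}
$$

### 3.2 The Einstein equations

Let $\bar H_{\mu\nu}=H_{\mu\nu}-\frac12g_{\mu\nu}H^\alpha{}_\alpha$ and $Z_\nu=\nabla^\mu\bar H_{\mu\nu}$. In Lorenz gauge, $Z=0$, the linearized Einstein equations take the reduced form

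$$
\delta G_{\mu\nu}-\nabla_{(\mu}Z_{\nu)}+\tfrac12g_{\mu\nu}\nabla\!\cdot\! Z=\frac{6m^2}\lambda\,\delta t_{\mu\nu}, \tag{8}
$$

whose principal part is $-\frac12\Box\bar H_{\mu\nu}$. Conversely, suppose that (8) and the Goldstone equations hold. The latter give conservation of $t_{\mu\nu}$, so the Bianchi identity implies

$$
\Box Z_\nu+R_\nu{}^\mu Z_\mu=0 . \tag{9}
$$

We shall need to know which derivatives enter $\delta t_{\mu\nu}$. Put $\vartheta^i=dx^i-w^idT$. To first order at fixed metric,

$$
d\phi^0=(1+\dot\tau)\,dT+\partial_k\tau\,\vartheta^k,\qquad P^i=\vartheta^i+\beta^i_k\vartheta^k+b\gamma^{ik}\partial_k\tau\,dT .
$$

So $\beta^i_0$ does not appear in (3). The terms in $\partial_k\tau$ combine with the coefficient $\rho+p_k$, where $p_k$ is the pressure in that direction. By (4),

$$
\delta t_{\mu\nu}\ \text{is linear in }\ H,\ \ \dot\tau,\ \ \beta^i_k\ \text{ and }\ a\,\partial_\perp\tau\ \text{ only}. \tag{10}
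$$

### 3.3 Eikonal frequencies

The metric and the Goldstone fields are coupled only through terms with at most one derivative. The principal symbol of the reduced system is therefore block diagonal.

Take a covector $p=(-\omega,k_i)$, with radial part $k_r$ and tangential part $k_\perp$, and set

$$
p_0=p(D)=-(\omega+vk_r),\qquad k^2=\gamma^{ij}k_ik_j=bk_r^2+k_\perp^2,\qquad s=k_\perp^2/k^2 .
$$

The metric block is a multiple of $k^2-p_0^2/b$. By (6), the Goldstone block is the matrix of the quadratic form

$$
(3bp_0^2+abk_\perp^2)\tau^2+2p_0\tau\,S^{ij}\psi^ik_j-\psi\cdot K\psi,\qquad K_{ij}=(1+\nu)k^2\delta_{ij}-\nu b\,k_ik_j .
$$

With $\tilde k^i=\gamma^{ij}k_j$ one finds

$$
K_{ij}\tilde k^j=k^2S^{ij}k_j,\qquad \tilde k^iS^{ij}k_j=k^2(b-as).
$$

Completing the square gives

$$
\left[(4b-as)p_0^2+abk_\perp^2\right]\tau^2-\zeta\cdot K\zeta,\qquad \zeta=\psi-\frac{p_0\tau}{k^2}\,\tilde k . \tag{11}
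$$

The eigenvalues of $K$ are $(1+\nu)k^2$, twice, and $k^2-\nu\epsilon k_\perp^2$. They do not contain $\omega$, so $\zeta$ describes the instantaneous modes. The remaining scalar has the frequencies

$$
(\omega+vk_r)^2=-\frac{ab\,k_\perp^2}{4b-as}. \tag{12}
$$

For $Q<0$ the kinetic coefficient $4b-as$ is positive, $K$ is positive definite, and the squared phase speed $|a|s/(4b+|a|s)$ lies in $[0,1)$. For $Q>0$ and small $s>0$, the frequency is complex. A symbol calculation does not by itself produce solutions of a constrained system, so we now construct them.

## 4. Growing perturbations for $Q>0$

Instantaneous modes can carry information out of the horizon [15]. A growing solution is therefore meaningful only if its growth is not fed in through a boundary. The following statement includes this requirement.

We write $L=\sqrt{l(l+1)}$. The $C^j$ norms include all space-time derivatives up to order $j$.

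**Theorem 1.** *Let $Q>0$ and $r_0>r_h$. Choose a real $\kappa_0$ so large that $s_0=(1+br_0^2\kappa_0^2)^{-1}$ satisfies $\nu\epsilon s_0<1$, and put*

$$
\Gamma=\frac1{r_0}\sqrt{\frac{ab}{4b-as_0}}>0,
$$

*with $a,b,\epsilon$ evaluated at $r_0$. There are constants $\delta,T_0,c,C>0$, with $CT_0\le\Gamma/2$, such that the following holds. For every large $l$, the full linearized field equations have a smooth solution $u_l$ on $0\le T\le T_0$, $|r-r_0|\le\delta$. It has even parity and multipole $l$, is in Lorenz gauge, and satisfies, for every $j$:*

*(a) $\|u_l\|_{C^j}\le C_j\,l^{j+1}$ on the initial surface $T=0$;*

*(b) $\|u_l\|_{C^j}\le C_j\,e^{-cl}$ on the collar $\delta/2\le|r-r_0|\le\delta$, for all $0\le T\le T_0$;*

*(c) $\|\delta J(T)\|_{L^2(|r-r_0|<\delta/2)}\ge e^{L(\Gamma T-CT^2)}$ for all $0\le T\le T_0$.*

The constant $\Gamma$ is real because $as_0<(1+\nu)/\nu<3<4b$. The solutions are complex, and their real and imaginary parts are real solutions. The use of high-frequency solutions to detect ill-posedness goes back to Lax [16].

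### 4.1 The radial equations

Let $Y=Y_{l0}$ be normalized in $L^2(S^2)$. Let $\sigma_{AB}$ and $\hat\nabla_A$ be the metric and derivative of the unit sphere. We expand in the even harmonics

$$
Y,\qquad L^{-1}\hat\nabla_AY,\qquad \sigma_{AB}Y,\qquad L^{-2}\hat\nabla_A\hat\nabla_BY,
$$

with time dependence $e^{-iL\Omega T}$. There are seven radial functions for $\bar H$ and three for $(\tau,\psi)$. By spherical symmetry, (8) and the Goldstone equations close on these ten functions.

After division by $L^2$, the equations are polynomial in $\Omega$, $L^{-1}\partial_r$ and $L^{-1}$, with coefficients analytic in $r$. The leading part is the principal symbol at $\omega=\Omega$, $k_r=\kappa$, $k_\perp=1/r$, where $i\kappa$ stands for $L^{-1}\partial_r$. Indeed, commuting angular derivatives and differentiating coefficients produce only terms of lower order in $L$.

The even sector contains the two components of $\psi$ in the plane of $n$ and $k$. By (11), the determinant of the symbol is a nonzero multiple of

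$$
\left(k^2-p_0^2/b\right)^7\,k^2\left(k^2-\nu\epsilon k_\perp^2\right)\left[(4b-as)p_0^2+abk_\perp^2\right]. \tag{13}
$$

At the covector $dr$ this equals $4f^7b^3v^2\ne0$, so we can solve for the second radial derivatives. Let $y$ consist of the ten functions and $L^{-1}$ times their derivatives. Then

$$
L^{-1}y'=A(r,\Omega,L^{-1})\,y, \tag{14}
$$

with $A$ holomorphic. The eigenvalues of $A_0=A|_{L^{-1}=0}$ are $i\kappa$, where $\kappa$ runs over the roots of (13), with multiplicity.

Let $\Gamma(\kappa)$ be the expression for $\Gamma$ with $\kappa_0$ replaced by $\kappa$. For small complex $q$, put

$$
\Omega_q=-v(r_0)(\kappa_0+q)+i\Gamma(\kappa_0+q).
$$

At $r=r_0$, $\Omega=\Omega_0$, $\kappa=\kappa_0$ we have $p_0=-i\Gamma$. All factors of (13) except the last are then positive. The last factor is

$$
(4b-as)\left(\Omega+v\kappa-i\Gamma(\kappa)\right)\left(\Omega+v\kappa+i\Gamma(\kappa)\right).
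$$

Its zero at $\kappa_0$ is simple, because $v\neq0$ and $\Gamma'(\kappa_0)$ are real, so that $v-i\Gamma'(\kappa_0)\ne0$.

Thus, for $\Omega=\Omega_q$, there is a simple holomorphic root $\kappa(r,q)$ with $\kappa(r_0,q)=\kappa_0+q$. By (11), its eigenvector has

$$
H=0,\qquad \zeta=0,\qquad \tau\ne0 . \tag{15}
$$

### 4.2 The gauge condition

The vector $Z$ has three even components. Using (14), we can write

$$
(L^{-1}Z,\ L^{-2}Z')=\mathcal C(r,q,L^{-1})\,y,
$$

where $\mathcal C$ is a holomorphic $6\times20$ matrix. Its leading part $\mathcal C_0$ involves only the metric components of $y$.

The matrix $\mathcal C_0$ has rank 6. To see this, freeze the coefficients at $r_0$ and keep the principal parts. The two values $Z$ and $Z'$ are then free data for a solution $Z$ of the frozen wave equation. Let $e$ be the unit vector along $k_\perp$, so that $e\cdot p=1/r_0$. Regard $p$ as a differential operator in $r$, and set

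$$
\bar H_{\mu\nu}=\frac{e_\mu Z_\nu+e_\nu Z_\mu}{e\cdot p}-\frac{e_\mu e_\nu\,(p\cdot Z)}{(e\cdot p)^2}.
$$

This is an even solution of the frozen wave equation, and $p^\mu\bar H_{\mu\nu}=Z_\nu$. So $\mathcal C_0$ is onto.

It follows that $\ker\mathcal C$ is a holomorphic family of 14-dimensional spaces near $(r_0,0,0)$. By (9), $Z$ obeys a homogeneous second-order radial equation, which is regular since $f\ne0$. Hence (14) preserves $\ker\mathcal C$.

In a holomorphic frame of this kernel we obtain a system of the same form as (14). Its leading matrix is the restriction of $A_0$ to $\ker\mathcal C_0$. The eigenvector (15) lies in $\ker\mathcal C_0$, so $i\kappa(r,q)$ remains a simple eigenvalue. Every solution of the restricted system has $Z=0$ and solves the full linearized equations.

### 4.3 Exact solutions of WKB form

The next lemma is a case of Sibuya's block diagonalization [17]. We include the proof because we need uniformity in $q$.

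**Lemma.** *Let $A(r,q,L^{-1})$ be holomorphic near $(r_0,0,0)$, and let $i\kappa(r,q)$ be a simple eigenvalue of $A(r,q,0)$. For large $L$, the system $L^{-1}y'=Ay$ has a solution*

$$
y=\exp\left(iL\int_{r_0}^r\kappa\,dr\right)\left[y_0(r,q)+O(L^{-1})\right]. \tag{16}
$$

*It is holomorphic in a neighbourhood of $(r_0,0)$ independent of $L$, the error is uniform there, and $y_0$ is a nonvanishing holomorphic eigenvector.*

*Proof.* After a holomorphic change of basis, $A=\mathrm{diag}(i\kappa,\hat A)+L^{-1}(A_{jk})$, with blocks $j,k=1,2$. Put $y=y_1\,(1,\xi)$. Then

$$
y_1'=(iL\kappa+A_{11}+A_{12}\xi)\,y_1,\qquad L^{-1}\xi'=\Delta\xi+\mathcal R(\xi).
$$

Here $\Delta$ is the value of $\hat A-i\kappa$ at $(r_0,0)$, which is invertible, and

$$
\mathcal R(\xi)=(\hat A-i\kappa-\Delta)\xi+L^{-1}\left[A_{21}+A_{22}\xi-(A_{11}+A_{12}\xi)\xi\right].
$$

Choose $\theta$ so that $e^{i\theta}\Delta$ has no imaginary eigenvalue. Let $\Pi_\pm$ be its spectral projections for positive and negative real part. Take a rhombus with long diagonal from $r_-=r_0-\delta_1e^{i\theta}$ to $r_+=r_0+\delta_1e^{i\theta}$, and with a small fixed angle at these two vertices. On it, consider

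$$
\xi(r)=L\sum_\pm\int_{r_\pm}^r e^{L\Delta(r-r')}\,\Pi_\pm\,\mathcal R(\xi(r'))\,dr',
$$

with straight paths of integration. The exponentials are bounded by $Ce^{-cL|r-r'|}$. So the right side is bounded by $C\sup|\mathcal R|$, with $C$ independent of $L$ and $\delta_1$.

On $|\xi|\le1$ the Lipschitz constant of $\mathcal R$ is $O(\delta_1+|q|+L^{-1})$, and $\mathcal R(0)=O(L^{-1})$. For small $\delta_1$ and $|q|$, the map is therefore a contraction on bounded holomorphic functions, with fixed point $\xi=O(L^{-1})$. Integrating the equation for $y_1$ gives (16). ∎

### 4.4 The wave packet

Apply the lemma to the restricted system of section 4.2. Fix $\eta>0$ so that (16) holds for $|q|<2\eta$. With $x=r-r_0$, write

$$
\int_{r_0}^r\kappa\,dr=(\kappa_0+q)x+x^2\Theta(x,q),\qquad \sigma=2|\Theta(0,0)|+4 .
$$

Let the radial functions of $u_l$ be given by

$$
\sqrt L\int_{-\eta}^{\eta}e^{-Lq^2/2\sigma}\,e^{-iL\Omega_qT}\,y(r,q)\,dq . \tag{17}
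$$

This is an exact solution. The exponent in the integrand is $L\Psi$, where

$$
\Psi=-\frac{q^2}{2\sigma}-i\Omega_qT+i(\kappa_0+q)x+ix^2\Theta(x,q).
$$

For $|x|,T\le\delta$ with $\delta$ small, we have $\Psi_{qq}=-1/\sigma+O(\delta)$ on $|q|\le3\eta/2$. There is a critical point $q_c=O(\delta)$, with critical value

$$
\Psi_c=-i\Omega_0T+i\kappa_0x+i\Theta(0,0)x^2-\frac\sigma2(x-\Omega_0'T)^2+O(|x|^3+T^3),
$$

where $\Omega'_0=d\Omega_q/dq$ at $q=0$. By the choice of $\sigma$, after decreasing $\delta$,

$$
\Gamma T-CT^2-Cx^2\ \le\ \mathrm{Re}\,\Psi_c\ \le\ \Gamma T+CT^2-x^2 . \tag{18}
$$

Move the contour to the segment $q_c+[-\eta,\eta]$, joined to $\pm\eta$ by two short pieces. On the segment, $\mathrm{Re}(\Psi-\Psi_c)\le-|q-q_c|^2/4\sigma$. On the short pieces, $\mathrm{Re}(\Psi-\Psi_c)\le-\eta^2/4\sigma$ if $\delta$ is small. Laplace's method then shows that (17) equals

$$
\sqrt{\frac{2\pi}{-\Psi_{qq}(q_c)}}\;e^{L\Psi_c}\left[y_0(r,q_c)+O(L^{-1/2})\right],
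$$

uniformly in $x$ and $T$. On the same contour, each derivative in $T$ or $r$ costs at most a factor $CL$. Derivatives of order $j$ of the harmonics are $O(l^{j+1/2})$.

Statement (a) now follows from (18) at $T=0$.

Choose $T_0\le\delta$ with $\Gamma T_0+CT_0^2\le\delta^2/8$ and $CT_0\le\Gamma/2$. Then $\mathrm{Re}\,\Psi_c\le-\delta^2/8$ on the collar, which gives (b).

For (c), note that $\zeta=0$ implies $k_i\psi^i=p_0\tau$. By (15), the amplitude of $\delta J$ in the solution (16) is

$$
iL(p_0\tau+k_i\psi^i)+O(1)=2iLp_0\tau+O(1),\qquad p_0\tau\ne0 .
$$

Laplace's method gives $\|\delta J\|_{L^2(S^2)}\ge cL\,e^{L\,\mathrm{Re}\Psi_c}$. Integrating over $|x|\le L^{-1/2}$ and using (18) gives (c) for large $l$. This proves Theorem 1. ∎

Now multiply $u_l$ by a radial cutoff equal to 1 on $|x|\le\delta/2$. The result has compact spatial support and polynomially bounded initial data. It satisfies the equations up to a source $O(e^{-cl})$, yet its gauge-invariant part reaches $e^{L\Gamma T/2}$. Hence no choice of boundary conditions at the horizon, at the singularity or at infinity makes the solution depend continuously on data and sources in norms with finitely many derivatives.

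## 5. Absence of the instability for $Q\le0$

Let $\Sigma$ be a shell $0<r_1\le r\le r_2$, and let $\Sigma'$ be a shell strictly inside it. The collar is now $[0,T]\times(\Sigma\setminus\Sigma')$.

**Theorem 2.** *Let $Q\le0$, and suppose that $b>0$ and $b>f$ on $\Sigma$. There are constants $l_0$ and $C$ such that every smooth Lorenz-gauge solution on $[0,T]\times\Sigma$ containing only multipoles $l\ge l_0$, of either parity, satisfies*

$$
\|\delta J(T)\|_{L^2(\Sigma')}\le Ce^{CT}\left(\|u\|_{C^1(T=0)}+\|u\|_{C^2(\mathrm{collar})}\right). \tag{19}
$$

This is the estimate that Theorem 1 violates for $Q>0$. The proof also bounds the metric perturbation and its first derivatives.

*Proof.* We may take $u$ real. Multiply it by a radial cutoff that is supported inside $\Sigma$ and equal to 1 on $\Sigma'$. The equations acquire error terms. These errors and their first derivatives are bounded by a multiple of $R=\|u\|_{C^2(\mathrm{collar})}$. With $L^2$ norms on the slices, put

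$$
N^2=\|H\|^2+\|\partial_\mu H\|^2+\|\tau\|^2+\|\dot\tau\|^2+\big\||a|^{1/2}\partial_\perp\tau\big\|^2+\|\partial_k\psi\|^2 .
$$

The Cartesian components of $\psi$ contain only scalar harmonics of degree at least $l_0-1$. Therefore

$$
\|\psi\|\le\frac{r_2}{l_0-1}\,\|\partial_k\psi\| . \tag{20}
$$

We simplify (6) by adding total derivatives, as follows.

- The term $2S^{ik}\dot\psi^i\partial_k\tau$ becomes $2S^{ik}\dot\tau\,\partial_k\psi^i$, plus terms of the types $\psi\dot\tau$ and $\psi\,\partial_k\tau$. This uses the fact that $[D,\partial_k]$ is spatial.
- Terms $\psi\,\partial_k\tau$ become terms $\tau\,\partial_k\psi$ and $\tau\psi$. Terms $\tau\,\partial_k\tau$ become terms $\tau^2$.
- The combination $b[(\partial_i\psi^i)^2-\partial_k\psi^i\partial_i\psi^k]$ becomes a term of type $\psi\,\partial_k\psi$.

The result is

$$
\mathcal L=3b\dot\tau^2-|a|b|\partial_\perp\tau|^2-K_0+\dot\tau\,\ell_1+(\tau,\psi)\cdot\ell_2 .
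$$

Here $\ell_1$ is linear in $(\partial_k\psi,\psi)$, and $\ell_2$ is linear in $(\partial_k\psi,\psi,\tau)$. Since $b\le1$, we have $\gamma\ge bI$, and so

$$
K_0=(1+\nu)\gamma^{kl}\partial_k\psi^i\partial_l\psi^i-\nu b\,\partial_k\psi^i\partial_i\psi^k\ \ge\ b\,|\partial_k\psi|^2 .
$$

The Lagrangian $\mathcal L$ does not contain $\dot\psi$. Its canonical energy for the vector field $D$ is

$$
E=\int\left[3b\dot\tau^2+|a|b|\partial_\perp\tau|^2+K_0-(\tau,\psi)\cdot\ell_2\right]d^3x .
$$

Let $F_0$ and $F_i$ be the sources in the equations for $\tau$ and $\psi^i$, including the cutoff errors. Multiplying these equations by $\dot\tau$ and $\dot\psi^i$ gives

$$
\frac{dE}{dT}=-\int(F_0\dot\tau+F_i\dot\psi^i)\,d^3x+O(N^2).
$$

The remainder comes from derivatives of the coefficients and from commutators with $D$. It is $O(N^2)$ because $[D,\partial_k]$ is spatial, $D$ commutes with angular derivatives, and $|Da|\le C|a|$.

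The term $\int F_0\dot\tau$ is $O(N^2+R^2)$. For the other term,

$$
\int F_i\dot\psi^i=\frac d{dT}\int F_i\psi^i-\int\left(\dot F_i+F_i\,\partial_kw^k\right)\psi^i .
$$

By (7), a spatial derivative in $\dot F_i$ can be moved onto $\psi^i$. The last integral is therefore $O(N^2+R^2)$. In the same way, $|\int F_i\psi^i|\le C(\|H\|+R)\|\partial_k\psi\|$.

Next let

$$
E_H=\int\left(b^{-1}|D\bar H|^2+\gamma^{kl}\partial_k\bar H\cdot\partial_l\bar H+|\bar H|^2\right)d^3x,
$$

summed over coordinate components. By (10), the source of the wave equation (8) is $O(N+R)$ in $L^2$. The usual energy identity gives $dE_H/dT=O(N^2+R^2)$. Also $d\|\tau\|^2/dT=O(N^2)$.

Finally set

$$
\mathcal E=E+\int F_i\psi^i+C_1\left(E_H+\|\tau\|^2+R^2\right).
$$

Choose $l_0$ so large that, by (20), the terms $\psi\,\partial_k\psi$ and $\psi^2$ in $E$ are absorbed by half of $\int K_0$. Then choose $C_1$ large. This makes $\mathcal E$ comparable to $N^2+R^2$, and the estimates above give $d\mathcal E/dT\le C\mathcal E$. Gronwall's inequality and $\|\delta J\|\le CN$ yield (19). ∎

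## 6. QNM and null geodesics of the remaining black holes

Call a black hole *admissible* if $X$ is finite and positive on $r\ge r_h$ and (19) holds on every shell outside the horizon. Section 2.2 and Theorems 1 and 2 give the following classification.

**Theorem 3.** *The black hole is admissible if and only if*

$$
-\frac{12m^2r_h^{\lambda+2}}{\lambda(\lambda-1)}<Q\le0 . \tag{21}
$$

This limits the effect of the hair on the ringdown. At large $l$ the test-field QNM are given by $\omega=\Omega_cl-i(n+\frac12)\Lambda_c$, where $\Omega_c$ and $\Lambda_c$ are the angular velocity and Lyapunov exponent of the circular null geodesic [18]. This is the formula used in [7].

Put $z=r_h/r$. For an admissible black hole,

$$
f=1-z-\alpha z\,g(z),\qquad g(z)=\int_z^1y^{\lambda-2}dy,\qquad \alpha=\frac{(\lambda-1)|Q|}{r_h^\lambda}<\frac{12m^2r_h^2}\lambda .
$$

Let $z_c$ maximize $P=z^2f$. Then $r_h^2\Omega_c^2=P(z_c)$ and $r_h^2\Lambda_c^2=-\frac12P(z_c)P''(z_c)$.

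We have $0\le g\le\ln(1/z)$. Thus $P\le z^2(1-z)\le4/27$, while $P(2/3)\ge\frac4{27}(1-2\alpha\ln\frac32)$. Since $2\ln\frac32<1$,

$$
1-\frac{12m^2r_h^2}\lambda\ <\ \frac{27}4\,r_h^2\Omega_c^2\ \le\ 1 . \tag{22}
$$

Moreover, $|P-z^2(1-z)|\le\alpha$, so $z_c\in[\frac12,\frac34]$ for small $\alpha$. On that interval $g$, $g'$ and $g''$ are bounded uniformly in $\lambda>1$. Hence $z_c=\frac23+O(\alpha)$ and $P''(z_c)=-2+O(\alpha)$, which gives

$$
\frac{27}4\,r_h^2\Lambda_c^2=1+O(m^2r_h^2), \tag{23}
$$

with a constant independent of $\lambda$ and $Q$.

Both parts of the eikonal frequency therefore agree with those of the Schwarzschild black hole of the same horizon radius, up to a relative error $O(m^2r_h^2)$. For the bound $m\lesssim10^{-19}$ eV quoted in [4] and $r_h=100$ km, $\alpha$ is below $10^{-13}$. A suppression of hair by the square of the graviton mass was anticipated in [15] and found for stars in [5]. Here it follows for black holes from regularity and the absence of the instability.

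## 7. Conclusion

We have studied the coupled metric and Goldstone perturbations of the hairy black holes of the theory (1). They contain a scalar mode with the eikonal frequencies (12), which a test field does not detect.

For every $Q>0$, this mode gives exact solutions that grow at a rate proportional to $l$, near every radius outside the horizon. The test-field stability found in [7] therefore does not extend to the black hole itself, and the stability question of [4] has a negative answer for this whole branch. For $Q\le0$, the growth rate of high multipoles is bounded independently of $l$. Only the window (21) remains, and there the eikonal ringdown obeys (22) and (23).

Two limits of these results should be stated. Theorem 2 does not exclude growth at a bounded rate or at low multipoles, so we have not proved full stability inside the window (21). Also, all statements concern the action (1) as written. Higher-derivative terms could change the growth at short wavelengths, and it would be interesting to know whether they can stabilize any part of the branch $Q>0$.

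## References

[1] T. Regge and J. A. Wheeler, Phys. Rev. **108** (1957) 1063.

[2] E. Berti, V. Cardoso and A. O. Starinets, *Quasinormal modes of black holes and black branes*, Class. Quantum Grav. **26** (2009) 163001.

[3] S. L. Dubovsky, *Phases of massive gravity*, hep-th/0409124.

[4] M. V. Bebronne and P. G. Tinyakov, *Black hole solutions in massive gravity*, arXiv:0902.3899.

[5] D. Comelli, F. Nesti and L. Pilo, *Stars and (furry) black holes in Lorentz breaking massive gravity*, arXiv:1010.4773.

[6] Z. Berezhiani, D. Comelli, F. Nesti and L. Pilo, *Exact spherically symmetric solutions in massive gravity*, arXiv:0803.1687.

[7] S. Fernando and T. Clark, *Black holes in massive gravity: quasi-normal modes of scalar perturbations*, arXiv:1411.6537.

[8] S. Fernando, *Black holes in massive gravity: quasinormal modes of Dirac field perturbations*, arXiv:1506.03005.

[9] A. Addazi and S. Capozziello, *External stability for spherically symmetric solutions in Lorentz breaking massive gravity*, arXiv:1407.4840.

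[10] P. Li, X.-Z. Li and P. Xi, *Analytical expression for a class of spherically symmetric solutions in Lorentz breaking massive gravity*, arXiv:1503.08952.

[11] D. Blas, D. Comelli, F. Nesti and L. Pilo, *Lorentz breaking massive gravity in curved space*, arXiv:0905.1699.

[12] D. Comelli, F. Nesti and L. Pilo, *Nonderivative modified gravity: a classification*, arXiv:1407.4991.

[13] F. Capela and P. G. Tinyakov, *Black hole thermodynamics and massive gravity*, arXiv:1102.0479.

[14] S. Dubovsky, T. Grégoire, A. Nicolis and R. Rattazzi, *Null energy condition and superluminal propagation*, hep-th/0512260.

[15] S. Dubovsky, P. Tinyakov and M. Zaldarriaga, *Bumpy black holes from spontaneous Lorentz violation*, arXiv:0706.0288.

[16] P. D. Lax, *Asymptotic solutions of oscillatory initial value problems*, Duke Math. J. **24** (1957) 627.

[17] W. Wasow, *Asymptotic Expansions for Ordinary Differential Equations*, Interscience, 1965, chapter VII.

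[18] V. Cardoso, A. S. Miranda, E. Berti, H. Witek and V. T. Zanchin, *Geodesic stability, Lyapunov exponents and quasinormal modes*, arXiv:0812.1806.
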